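\documentclass{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title{An elementary proof of smooth compactness of elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miura's theorem that elasticae of controlled length and bending energy subconverge smoothly whenever the limit is not a straight segment. The proof consists in integrating the Euler--Lagrange equation twice. It needs neither elliptic functions nor interpolation inequalities.
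\end{abstract}

\maketitle

\section{Introduction}

The elastica is one of the oldest objects in the calculus of variations, yet the compactness properties of the space of all elasticae were settled only recently. Miura \cite{MiuraCompactness} showed that bounds on length and energy force smooth subconvergence, with straight segments as the only exceptional limits. He used this to prove stability of minimizers under changes of clamped boundary data.

The purpose of this note is to derive the compactness theorem, in its full generality, from a single elementary identity.

\subsection{Smooth compactness}

Fix $n\geq2$ and put $I=(0,1)$. For an immersed curve $\gamma\in W^{2,2}(I;\R^n)$ we write $ds=|\gamma'|dx$ and $\partial_s=|\gamma'|^{-1}\partial_x$, and denote the unit tangent by $T=\partial_s\gamma$ and the curvature vector by $\kappa=\partial_sT$. The length and the bending energy are
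\[
\L[\gamma]=\int_I ds,\qquad \B[\gamma]=\int_I|\kappa|^2ds,
\]
and an \emph{elastica} is a critical point of $\B$ under the constraint that $\L$ be fixed.

As in \cite{MiuraCompactness}, our starting point is the classical characterization of a single elastica (see \cite[Sections 2 and 3]{MiuraSurvey}). A curve is an elastica exactly when its constant-speed reparametrization is smooth on $\bar I$ and satisfies
\begin{equation}\label{eq:EL}
2\nabla_s^2\kappa+|\kappa|^2\kappa-\lambda\kappa=0
\end{equation}
for some $\lambda\in\R$, where $\nabla_sX=\partial_sX-\langle\partial_sX,T\rangle T$. This reparametrization is then analytic. We call $\lambda$ a \emph{multiplier} and the curve a \emph{$\lambda$-elastica}.

The result to be proved is the following.

\begin{theorem}[{Miura \cite[Theorem 1.1]{MiuraCompactness}}]\label{thm:main}
Let $\gamma_j\in W^{2,2}(I;\R^n)$, $j\geq1$, be elasticae, and assume that for some $C>0$,
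\begin{equation}\label{eq:A}\tag{A}
\B[\gamma_j]\leq C\quad\text{and}\quad C^{-1}\leq\L[\gamma_j]\leq C\quad\text{for every $j$.}
\end{equation}
Write $\bar\gamma_j$ for the constant-speed reparametrization of $\gamma_j$. Then one can find vectors $b_j\in\R^n$, a subsequence $\{j'\}$, and a constant-speed elastica $\bar\gamma_\infty\in C^\omega(\bar I;\R^n)$ such that
\[
\bar\gamma_{j'}+b_{j'}\to\bar\gamma_\infty\quad\text{weakly in $W^{2,2}$ and strongly in $C^1$.}
\]
Unless $\bar\gamma_\infty$ is a straight segment, this subsequence converges in $C^m(\bar I;\R^n)$ for every $m\geq0$.
\end{theorem}

Let us describe the idea. For a constant-speed curve, equation \eqref{eq:EL} says precisely that
\begin{equation}\label{eq:idea}
2\kappa+3\int_0^x|\kappa|^2T\,ds=\lambda\gamma+\ell\quad\text{for some affine map $\ell(x)=p+xq$.}
\end{equation}
Under \eqref{eq:A} the left-hand side is bounded in $L^2$, regardless of the size of $\lambda$. Both halves of the dichotomy introduced in \cite{MiuraCompactness} can now be read off from \eqref{eq:idea}.
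\begin{itemize}
\item When the multipliers stay bounded, so do the maps $\ell$. Then \eqref{eq:idea} bounds $\kappa$ uniformly, and each further use of it gains one derivative (Proposition \ref{prop:bounded}).
\item When the multipliers are unbounded, division by $\lambda$ shows that the limit curve is affine (Proposition \ref{prop:unbounded}).
\end{itemize}

\subsection{Relation to earlier work}

In \cite{MiuraCompactness} the first alternative is deduced from Gagliardo--Nirenberg type estimates for elastic flows \cite{DKS,DP}. The second is obtained by reducing to $n=3$, estimating the $L^2$ distance of the curve from the axis of Langer and Singer's cylindrical coordinates \cite{LS,Singer}, and studying how the parameters in the elliptic-function formula for the curvature degenerate. We keep the dichotomy and the routine weak compactness step, and replace both of these arguments by \eqref{eq:idea}.

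We claim no novelty for integrating \eqref{eq:EL}. The constant vector $\partial_s\ell$ is the classical first integral $J$ of \cite{LS,Singer}, and bootstrapping from the integrated equation is a familiar way of proving regularity (see e.g.\ \cite[Section 5.2]{DMN}). Direct bounds on multipliers also have precedents. Scholtes, Schumacher, and Wardetzky \cite[Section 2.3]{SSW} bound the multipliers of the clamped problem through the differential of the constraint map, and deduce a priori estimates by bootstrapping. For the length-preserving elastic flow, Dall'Acqua, Lin, and Pozzi \cite[Lemma 4.3]{DLP} control $\lambda$ by comparing the curve with its chord, at the cost of a term involving $\nabla_s\kappa$; see also \cite[Section 3]{RS}. The point made here is that after the second integration every term other than $\lambda\gamma+\ell$ is controlled by energy and length alone, so that the theorem becomes a matter of finite-dimensional linear algebra.

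The proof of Theorem \ref{thm:main} occupies Section \ref{sec:compactness}, which ends with a simple example of nonsmooth convergence.

\section{Compactness}\label{sec:compactness}

All norms below are taken on $I$ with respect to the variable $x$. A constant-speed curve of length $L$ has $ds=L\,dx$, $T=L^{-1}\gamma'$, and $\kappa=L^{-2}\gamma''$. We abbreviate $L_j=\L[\gamma_j]$.

The first step is the usual weak compactness.

\begin{lemma}\label{lem:weak}
Let $\gamma_j\in W^{2,2}(I;\R^n)$ be constant-speed curves with $\gamma_j(0)=0$ that satisfy \eqref{eq:A}. Then a subsequence converges, weakly in $W^{2,2}$ and strongly in $C^1$, to a curve of constant positive speed.
\end{lemma}

\begin{proof}
We have $|\gamma_j|\leq|\gamma_j'|=L_j\leq C$ and $\|\gamma_j''\|_{L^2}^2=L_j^3\B[\gamma_j]\leq C^4$. Thus the sequence is bounded in the Hilbert space $W^{2,2}$, which embeds compactly in $C^1$. The speed of the limit is the limit of the constants $L_j\geq C^{-1}$ along the subsequence.
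\end{proof}

\subsection{Smooth convergence}

Let $\Aff$ be the space of maps $x\mapsto p+xq$ with $p,q\in\R^n$. Since it has finite dimension, it is closed in $L^2$ and all norms on it are equivalent.

\begin{lemma}\label{lem:identity}
Let $\gamma$ be a constant-speed $\lambda$-elastica, and set $G(x)=3\int_0^x|\kappa|^2T\,ds$. Then there is $\ell\in\Aff$ such that
\begin{equation}\label{eq:identity}
2\kappa+G=\lambda\gamma+\ell.
\end{equation}
Moreover,
\begin{equation}\label{eq:bounds}
\|G\|_{C^0}\leq3\B[\gamma],\qquad
\|\lambda\gamma+\ell\|_{L^2}\leq2\sqrt{\B[\gamma]/\L[\gamma]}+3\B[\gamma].
\end{equation}
\end{lemma}

\begin{proof}
Any normal field $X$ satisfies $\nabla_sX=\partial_sX+\langle X,\kappa\rangle T$, as one sees by differentiating $\langle X,T\rangle=0$. Taking $X=\kappa$ and then $X=\nabla_s\kappa$, we get
\[
\nabla_s\kappa=\partial_s\kappa+|\kappa|^2T,\qquad
\nabla_s^2\kappa=\partial_s\nabla_s\kappa+\tfrac12(\partial_s|\kappa|^2)T.
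\]
Therefore
\begin{equation}\label{eq:divergence}
2\nabla_s^2\kappa+|\kappa|^2\kappa
=\partial_s\big(2\nabla_s\kappa+|\kappa|^2T\big)
=\partial_s\big(2\partial_s\kappa+3|\kappa|^2T\big)
=\partial_s^2(2\kappa+G).
\end{equation}
Since $\kappa=\partial_s^2\gamma$, equation \eqref{eq:EL} becomes $\partial_s^2(2\kappa+G-\lambda\gamma)=0$. The speed being constant, this is \eqref{eq:identity}. The first bound in \eqref{eq:bounds} holds because $|T|=1$. The second follows from the first, from \eqref{eq:identity}, and from $\|\kappa\|_{L^2}^2=\B[\gamma]/\L[\gamma]$.
\end{proof}

In the next two propositions, $\{\gamma_j\}$ is a sequence of constant-speed $\lambda_j$-elasticae that satisfies \eqref{eq:A} and converges in $C^1$ to a curve $\gamma_\infty$. Note that $\gamma_\infty$ has constant positive speed. With $G_j$ and $\ell_j$ given by Lemma \ref{lem:identity}, the bounds \eqref{eq:bounds} yield
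\begin{equation}\label{eq:uniform}
\|G_j\|_{C^0}\leq3C,\qquad\|\lambda_j\gamma_j+\ell_j\|_{L^2}\leq5C.
\end{equation}

\begin{proposition}\label{prop:bounded}
If $\{\lambda_j\}$ is bounded, then $\gamma_j\to\gamma_\infty$ in $C^m$ for every $m$, and $\gamma_\infty$ is an analytic elastica.
\end{proposition}

\begin{proof}
By \eqref{eq:uniform} the sequence $\{\ell_j\}\subset\Aff$ is bounded in $L^2$, and hence in every $C^m$. In the variable $x$, identity \eqref{eq:identity} and the definition of $G_j$ read
\[
\gamma_j''=\tfrac12L_j^2(\lambda_j\gamma_j+\ell_j-G_j),\qquad
G_j'=3L_j^{-4}|\gamma_j''|^2\gamma_j'.
\]
The first equation and \eqref{eq:uniform} show that $\{\gamma_j\}$ is bounded in $C^2$. Suppose it is bounded in $C^m$ for some $m\geq2$. Then $\{G_j\}$ is bounded in $C^{m-1}$ by the second equation and \eqref{eq:uniform}, so $\{\gamma_j\}$ is bounded in $C^{m+1}$ by the first equation.

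By induction and the Arzel\`a--Ascoli theorem, $\{\gamma_j\}$ is precompact in every $C^m$. Its only possible cluster point is $\gamma_\infty$, so the whole sequence converges in every $C^m$. Passing to the limit in \eqref{eq:EL} along a subsequence on which $\lambda_j$ converges, we see that $\gamma_\infty$ is a smooth constant-speed solution of \eqref{eq:EL}, and thus an analytic elastica.
\end{proof}

\begin{proposition}\label{prop:unbounded}
If $\{\lambda_j\}$ is unbounded, then $\gamma_\infty\in\Aff$; that is, $\gamma_\infty$ is a straight segment.
\end{proposition}

\begin{proof}
Along a subsequence with $|\lambda_j|\to\infty$, we have $\|\gamma_j+\lambda_j^{-1}\ell_j\|_{L^2}\leq5C/|\lambda_j|\to0$ by \eqref{eq:uniform}. Hence $\gamma_\infty$ is the $L^2$ limit of the maps $-\lambda_j^{-1}\ell_j$, which lie in the closed subspace $\Aff$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
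Take $b_j=-\bar\gamma_j(0)$. Reparametrization and translation preserve \eqref{eq:A} and the property of being an elastica. Lemma \ref{lem:weak} provides a subsequence $\{\bar\gamma_{j'}+b_{j'}\}$ and a constant-speed limit $\bar\gamma_\infty$, with convergence weakly in $W^{2,2}$ and strongly in $C^1$.

If $\bar\gamma_\infty$ is a straight segment, then it is affine and solves \eqref{eq:EL} with $\kappa=0$, so it is an analytic elastica and nothing remains to be shown. Otherwise, the multipliers of the subsequence are bounded by Proposition \ref{prop:unbounded}, and Proposition \ref{prop:bounded} gives all the remaining assertions.
\end{proof}

\begin{remark}
The argument is quantitative. By \eqref{eq:bounds}, every constant-speed $\lambda$-elastica satisfies
\begin{equation}\label{eq:quantitative}
|\lambda|\,\dist_{L^2}(\gamma,\Aff)\leq2\sqrt{\B[\gamma]/\L[\gamma]}+3\B[\gamma].
\end{equation}
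In particular, under \eqref{eq:A} the distance from $\Aff$ is $O(|\lambda_j|^{-1})$.
\end{remark}

\subsection{A counterexample}

The exception for straight segments cannot be removed, as the planar examples in \cite[Section 2.2]{MiuraCompactness} show. For $n\geq3$ one can see this with helices, which also show that the rate in \eqref{eq:quantitative} is optimal.

\begin{example}
Fix $k>0$. For $\omega>k$, define a curve in $\R^3\subset\R^n$ by
\[
\gamma_\omega(x)=\Big(\frac{k}{\omega^2}\cos\omega x,\ \frac{k}{\omega^2}\sin\omega x,\ x\sqrt{1-k^2/\omega^2}\Big).
\]
It has unit speed, and $|\kappa|=k$ and $\partial_s^2\kappa=-\omega^2\kappa$. By \eqref{eq:divergence} it is an elastica with multiplier $\lambda_\omega=3k^2-2\omega^2$. As $\omega\to\infty$, the curves converge in $C^1$ to the segment $(0,0,x)$. Since $\|\gamma_\omega''\|_{L^2}=k$, they do not converge strongly in $W^{2,2}$.

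By the Riemann--Lebesgue lemma, the $L^2$ projection of $(\cos\omega x,\sin\omega x,0)$ onto $\Aff$ tends to zero, so $\omega^2\dist_{L^2}(\gamma_\omega,\Aff)\to k$. Thus the left-hand side of \eqref{eq:quantitative} tends to $2k$, while the right-hand side equals $2k+3k^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{DLP}
A.~Dall'Acqua, C.-C.~Lin, and P.~Pozzi, \emph{A gradient flow for open elastic curves with fixed length and clamped ends}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1031--1066.

\bibitem{DP}
A.~Dall'Acqua and P.~Pozzi, \emph{A Willmore--Helfrich $L^2$-flow of curves with natural boundary conditions}, Comm. Anal. Geom. \textbf{22} (2014), 617--669.

\bibitem{DMN}
F.~Dayrens, S.~Masnou, and M.~Novaga, \emph{Existence, regularity and structure of confined elasticae}, arXiv:1508.05785.

\bibitem{DKS}
G.~Dziuk, E.~Kuwert, and R.~Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

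\bibitem{LS}
J.~Langer and D.~A.~Singer, \emph{Knotted elastic curves in $\R^3$}, J. London Math. Soc. (2) \textbf{30} (1984), 512--520.

\bibitem{MiuraSurvey}
T.~Miura, \emph{Elastic curves and self-intersections}, arXiv:2408.03020.

\bibitem{MiuraCompactness}
T.~Miura, \emph{Smooth compactness of elasticae}, arXiv:2409.00725.

\bibitem{RS}
F.~Rupp and A.~Spener, \emph{Existence and convergence of the length-preserving elastic flow of clamped curves}, arXiv:2009.06991.

\bibitem{SSW}
S.~Scholtes, H.~Schumacher, and M.~Wardetzky, \emph{Variational convergence of discrete elasticae}, arXiv:1901.02228.

\bibitem{Singer}
D.~A.~Singer, \emph{Lectures on elastic curves and rods}, AIP Conf. Proc. \textbf{1002} (2008), 3--32.

\end{thebibliography}

\end{document}
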